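\documentclass[twoside,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}{Invariant}

\title{Updating the Zigzag Persistence of Graphs\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure that updates the zigzag persistence barcode of a sequence of graphs when two consecutive steps of the sequence are switched.
For a sequence of $m$ steps, a switch takes $O(\log^2 m)$ amortized time, where the best previous bound is $O(\sqrt{m}\log m)$.
The data structure splits every cycle into two separately ordered trails and records only where the trails meet, using a hierarchy of nested windows shared by two trees.
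\end{abstract}

\section{Introduction}
\label{sec:1}

Zigzag persistence extends persistent homology to spaces that shrink as well as grow \cite{CdS10,CdSM09}.
Given a sequence of additions and deletions of cells, it decomposes the evolving homology into intervals, called \emph{bars}, which together form the \emph{barcode}.
For graphs, the barcode describes how components and loops come and go.
This case arises in the study of changing networks \cite{KiMe24} and of binary video \cite{Lan26}, and it includes the extended persistence \cite{CEH09} of a function on a graph.

\smallskip
Computing the barcode from scratch is well understood.
For a sequence of $m$ steps, it takes matrix multiplication time for general complexes \cite{MMS11} and near-linear time for graphs \cite{DeHo21}; the bound for graphs was lowered to $O(m\log m)$ in \cite{DHP23}.

\smallskip
Less is known about updates.
When the times of the additions and deletions depend on a parameter, the sequence changes by \emph{switches} of two consecutive steps, and following the bars through the switches gives a \emph{vineyard}.
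For ordinary persistence, a switch can be processed in linear time \cite{CEM06}, and Dey and Hou extended this to zigzags \cite{DeHo21b}.
For graphs, Dey, Hou, and Parsa \cite{DHP23} reduced the time to $O(\log m)$ for ordinary persistence and for three of the five types of zigzag bars.
For the other two types, the open-open bars in dimension $0$ and the closed-closed bars in dimension $1$, their bound is $O(\sqrt{m}\log m)$, and we know of no later improvement.
These two types include every bar that represents a loop.

We close this gap up to a logarithmic factor.
Our data structure maintains both remaining types in $O(\log^2 m)$ amortized time per switch, after $O(m\log^2 m)$ preprocessing.
It follows that the entire barcode of a graph zigzag can be maintained in $O(\log^2 m)$ amortized time per switch, and by duality the same holds for zigzags of complexes in the plane.

\smallskip
The design resembles the \emph{banana trees} of Cultrera di Montesano, Edelsbrunner, Henzinger, and Ost \cite{CEHO24}, which maintain the persistence of a time series.
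Their main idea is to split the path that carries a persistence pair into two \emph{trails}, each sorted by itself, and to record no order between the trails.
They combine it with the nested \emph{windows} of \cite{BCES24}, which decide locally what is paired, and with an \emph{up-tree} and a \emph{down-tree}, each of which locates the repairs needed in the other.
We use this vocabulary, with cycles in place of paths, although our two trees are not themselves banana trees.
Two older ideas also enter: contracting what stays fixed during an interval, as in Eppstein's offline algorithm for minimum spanning trees \cite{Epp94}, and partial rebuilding \cite{Ove83}.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} reduces the problem to pairing the edges of a graph that are ordered in two ways.
Section~\ref{sec:3} gives an overview of the solution.
Section~\ref{sec:4} defines the windows and the two trees, and Section~\ref{sec:5} builds and maintains them.
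Section~\ref{sec:6} lists open questions.
Appendix~\ref{sec:A} proves the correctness of the two subroutines.

\section{Background}
\label{sec:2}

This section recalls how the barcode is encoded by two orderings of one graph.
Homology is taken with coefficients in a fixed field.

\subsection{Zigzags Viewed as Two Orders.}
\label{sec:2.1}

A \emph{graph zigzag} of length $m$ is a sequence of graphs, $\emptyset = G_0, G_1, \ldots, G_m = \emptyset$, in which each \emph{step} adds or deletes one vertex or one edge.
The inclusions induce maps between the homology groups, and the resulting sequence decomposes into bars \cite{CdS10}.
Every bar is delimited by two steps, and every step delimits one bar, so we describe the barcode as a pairing of the steps.
A \emph{switch} exchanges two consecutive steps that concern different vertices or edges, provided the result is again a graph zigzag.

We regard a vertex or edge that is added more than once as a new copy each time.
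The copies form a multigraph, $G$, in which every vertex and edge is added once and deleted once.
The \emph{up-down version} of the zigzag first performs all additions, in their given order, and then all deletions, in their given order.
We call a pair consisting of an edge addition and an edge deletion a \emph{loop pair}.
We use two known results.

\begin{proposition}[Up-down Version \cite{DeHo22}]
\label{prop:updown}
A graph zigzag and its up-down version have the same pairing of steps.
The loop pairs are the $1$-dimensional bars of the up-down version.
In the given zigzag, a loop pair is a closed-closed bar of dimension $1$ if its addition precedes its deletion, and an open-open bar of dimension $0$ otherwise.
\end{proposition}

\begin{proposition}[Other Pairs \cite{DHP23}]
\label{prop:other}
The pairs of a graph zigzag of length $m$ that are not loop pairs can be maintained in $O(\log m)$ time per switch.
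\end{proposition}

Let $n \leq m/2$ be the number of edges of $G$; we assume $n \geq 2$ and ignore isolated vertices.
The \emph{up-order} lists the edges in the order in which they are added, and the \emph{down-order} lists them in the reverse of the order in which they are deleted.
A \emph{swap at $i$} exchanges the edges in positions $i$ and $i+1$ of one of the two orders.
A switch of two edge additions is a swap in the up-order, a switch of two edge deletions is a swap in the down-order, and no other switch changes either order.

\subsection{Loop Pairs and Ranks.}
\label{sec:2.2}

We write a loop pair as $(i,j)$ if it consists of the addition of the $i$-th edge in the up-order and the deletion of the $j$-th edge in the down-order.
Let $\beta(i,j)$ be the dimension of the cycle space of the edges that are among the first $i$ in the up-order and also among the first $j$ in the down-order.
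The following is the usual inclusion-exclusion formula for persistence pairs; compare with \cite{CEM06}.

\begin{lemma}[Pairs in Terms of Ranks]
\label{lem:ranks}
The number $\beta(i,j) - \beta(i-1,j) - \beta(i,j-1) + \beta(i-1,j-1)$ is $1$ if $(i,j)$ is a loop pair, and it is $0$ otherwise.
\end{lemma}
\begin{proof}
Let $U_i$ and $D_j$ be the cycle spaces of the first $i$ edges in the up-order and of the first $j$ edges in the down-order.
These are the first homology groups in the up-down version, and all maps between them are inclusions of subspaces of the cycle space of $G$.
The decomposition into bars thus gives a basis of this space, with one vector for each loop pair $(i',j')$, such that $U_i$ is spanned by the vectors with $i' \leq i$ and $D_j$ by those with $j' \leq j$.
Hence $\beta(i,j) = \dim (U_i \cap D_j)$ counts the loop pairs with $i' \leq i$ and $j' \leq j$, and the claim follows.
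\end{proof}

The loop pairs therefore depend only on $G$ and the two orders.
It remains to maintain them under swaps.

\section{Technical Overview}
\label{sec:3}

A swap in the up-order can be resolved by a query in the minimum spanning forest of a prefix of that order, with weights given by the down-order.
The difficulty is that a swap in the down-order may change these forests for a long run of prefixes.
We store no such forests and treat the two orders symmetrically, using
\begin{enumerate}
\item[(1)] two balanced binary trees, the \emph{up-tree} and the \emph{down-tree}, whose nodes represent ranges of the two orders;
\item[(2)] a \emph{window} for each pair of an up-node and a down-node, stored only if it is not empty.
\end{enumerate}

\medskip \noindent \textbf{Trails and Windows.}
We cut each edge into an up-half, which obeys only the up-order, and a down-half, which obeys only the down-order.
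This splits each cycle into an up-trail and a down-trail.
Given a range of each order, we contract the halves that precede the ranges and delete the halves that follow them.
The remaining halves can interact only at the contracted vertices where an up-trail meets a down-trail, and these vertices form the window.
A window stores a few partitions of these vertices and nothing about the routes taken by the trails.

Three properties make this representation useful.
Connectivity inside a window is the join of two partitions, one for each order.
The window of a smaller range can be computed from that of a larger range.
Finally, a range of $s$ halves forms windows of total size $O(s)$ with any sequence of disjoint ranges of the other order.
Thus, the windows of a node of width $s$ have total size $O(s \log n)$, however they are spread over the other tree.

\medskip \noindent \textbf{Maintenance.}
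A range is a pair of \emph{sets}, which were prefixes of the order at some time in the past, so a swap changes no range and no window.
The range of a node of width $s$ is chosen with a margin proportional to $s$.
An edge moves only one position per swap, so the range remains usable for a number of nearby swaps that is proportional to $s$.
Then we choose a new range and recompute its windows from those of its parent, by walking down the \emph{other} tree.
This takes $O(s \log n)$ time.
Each swap contributes to $O(\log n)$ nodes, which gives $O(\log^2 n)$ amortized time.
The leaves have no margin and are always current, and the non-empty windows between two leaves are the loop pairs.

\section{Data Structures}
\label{sec:4}

We first study windows for arbitrary ranges, then choose the ranges, and finally say what is stored.
Every definition and statement has a mirror image, obtained by exchanging up and down, and we use the mirror images without further comment.

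\subsection{Trails and Windows.}
\label{sec:4.1}

Subdivide each edge of $G$ by a \emph{midpoint}, and call one half, chosen arbitrarily, its \emph{up-half} and the other its \emph{down-half}.
Let $A$ be the set of up-halves, listed in the up-order, and let $B$ be the set of down-halves, listed in the down-order.
Write $X_i$ and $Y_j$ for the current prefixes of $A$ and $B$ of lengths $i$ and $j$.
Indices below $0$ give the empty set, and indices above $n$ give the entire set.
For $X \subseteq A$ and $Y \subseteq B$, we view $X \cup Y$ as a graph on \emph{all} vertices and midpoints.

An \emph{up-range}, $I$, is a pair of sets $X_I^- \subseteq X_I^+ \subseteq A$, and its \emph{width} is $|X_I^+ \setminus X_I^-|$.
A set $X$ \emph{lies in} $I$ if $X_I^- \subseteq X \subseteq X_I^+$, and a range is \emph{nested} in $I$ if both its sets lie in $I$.
A \emph{down-range}, $J$, is a pair $Y_J^- \subseteq Y_J^+ \subseteq B$.
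We call $(I,J)$ a \emph{frame} and distinguish three kinds of components:
\begin{itemize}
\item the \emph{atoms} of the frame are the components of $X_I^- \cup Y_J^-$;
\item its \emph{up-classes} are the components of $X_I^+ \cup Y_J^-$;
\item its \emph{down-classes} are the components of $X_I^- \cup Y_J^+$.
\end{itemize}
Each atom lies in one up-class and in one down-class.
A set of atoms is \emph{closed} if each member shares its up-class with another member, and also shares its down-class with another member.
Unions of closed sets are closed, so there is a largest closed set, which we call the \emph{window}, $W(I,J)$.

\begin{lemma}[Windows and Pairs]
\label{lem:pairs}
Let $I = (X_{i-1}, X_i)$ and $J = (Y_{j-1}, Y_j)$.
Then $W(I,J) \neq \emptyset$ iff $(i,j)$ is a loop pair.
\end{lemma}
\begin{proof}
Let $c(i,j)$ be the number of components of $X_i \cup Y_j$.
A cycle that uses one half of an edge also uses the other, so $\beta(i,j) = i + j - N + c(i,j)$, in which $N$ counts the vertices and midpoints.
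Form a bipartite multigraph whose nodes are the up- and down-classes, and in which each atom is an arc joining its two classes.
It has $c(i-1,j-1)$ arcs and $c(i,j-1) + c(i-1,j)$ nodes, and its components correspond to those of $X_i \cup Y_j$.
Its cycle space therefore has dimension
\[
  c(i,j) - c(i-1,j) - c(i,j-1) + c(i-1,j-1),
\]
which equals the number in Lemma~\ref{lem:ranks}.
A non-empty closed set is a subgraph of minimum degree at least $2$, and such a subgraph exists iff there is a cycle.
\end{proof}

Suppose $X$ lies in $I$ and $Y$ lies in $J$.
We write $\pi_{I,J}(X,Y)$ for the partition of $W(I,J)$ in which two atoms are equivalent if they belong to the same component of $X \cup Y$.
The \emph{join} of two partitions, denoted $\vee$, is the finest partition that is coarser than both.
The next lemma is the reason the two trails can be handled separately.

\begin{lemma}[Joining the Trails]
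\label{lem:join}
If $X$ lies in $I$ and $Y$ lies in $J$, then
\[
  \pi_{I,J}(X,Y) = \pi_{I,J}(X,Y_J^-) \vee \pi_{I,J}(X_I^-,Y).
\]
\end{lemma}
\begin{proof}
Atoms that are equivalent in the join are clearly connected in $X \cup Y$.
Conversely, suppose two atoms of the window are connected in $X \cup Y$.
Then they are the ends of a sequence of atoms in which any two neighbors lie in a common component of $X \cup Y_J^-$ or of $X_I^- \cup Y$.
In a shortest such sequence, the atoms are distinct and the two kinds of links alternate.
Every inner atom thus shares its up-class with one neighbor and its down-class with the other.
Adding the inner atoms to $W(I,J)$ gives a closed set, so they belong to $W(I,J)$ already.
Hence, the two ends are equivalent in the join.
\end{proof}

\begin{lemma}[Nested Windows]
\label{lem:nested}
Let $J'$ be nested in $J$.
Then every atom in $W(I,J')$ contains an atom in $W(I,J)$.
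\end{lemma}
\begin{proof}
Call the atoms of $(I,J)$ \emph{small} and those of $(I,J')$ \emph{large}.
Every large atom is a union of small atoms and lies in a single down-class of $(I,J)$.
Form a bipartite multigraph whose nodes are the large atoms and the up-classes of $(I,J)$, and in which each small atom is an arc joining the two nodes that contain it.
The components of this multigraph correspond to the components of $X_I^+ \cup Y_{J'}^-$, which are the up-classes of $(I,J')$.
A component that contains a member of $W(I,J')$ therefore contains at least two.
In each such component, choose a minimal tree that connects these members, and let $S$ be the set of all arcs of the chosen trees.
The leaves of the trees belong to $W(I,J')$, and every member of $W(I,J')$ contains an atom in $S$.
It suffices to show that $S$ is closed in $(I,J)$.

Let $u \in S$.
The up-class of $u$ is not a leaf, so $u$ shares it with another member of $S$.
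Let $v$ be the large atom that contains $u$.
If $v$ is not a leaf, it contains a second member of $S$, which shares its down-class with $u$.
If $v$ is a leaf, then $v \in W(I,J')$, so there is another $v' \in W(I,J')$ in the same component of $X_I^- \cup Y_{J'}^+$.
Since $Y_{J'}^+ \subseteq Y_J^+$, any member of $S$ contained in $v'$ shares its down-class in $(I,J)$ with $u$.
\end{proof}

\begin{lemma}[Size of Windows]
\label{lem:size}
Let $I$ be an up-range of width $s$, and let $J_1, J_2, \ldots, J_r$ be down-ranges with $Y_{J_k}^+ \subseteq Y_{J_{k+1}}^-$ for $1 \leq k < r$.
Then $\sum_{k=1}^r |W(I,J_k)| \leq 4s$.
\end{lemma}
\begin{proof}
Mark the at most $2s$ endpoints of the halves in $X_I^+ \setminus X_I^-$, and let $\nu(Y)$ be the number of components of $X_I^- \cup Y$ that contain a marked point.
Then $0 \leq \nu(Y) \leq 2s$, and $\nu(Y)$ does not increase when $Y$ grows.
An atom in $W(I,J_k)$ shares its up-class with another atom, so it contains a marked point.
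The down-classes merge the atoms of $W(I,J_k)$ in groups of at least two.
Hence $\nu(Y_{J_k}^-) - \nu(Y_{J_k}^+) \geq \frac{1}{2}|W(I,J_k)|$, and the left-hand sides add up to at most $2s$.
\end{proof}

\subsection{Up-tree and Down-tree.}
\label{sec:4.2}

The \emph{up-tree} is a complete binary tree of height $h = \lceil \log_2 n \rceil$.
Its $k$-th node at height $t$, counting from $k = 0$, has \emph{ends} $a = k 2^t$ and $b = a + 2^t$, and \emph{margin} $w_t = 3(2^t - 1)$.
Each node has a range, and we use the same letter for both.
To \emph{reset} a node, $I$, means to define
\[
  X_I^- = X_{a - w_t} \quad \text{and} \quad X_I^+ = X_{b + w_t}
\]
in terms of the current order.
These two sets remain fixed until the next reset, and they are not stored explicitly.
The width of the range is less than $7 \cdot 2^t$.
The range of the root is $(\emptyset, A)$ regardless of the order, so the root never needs a second reset.

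Every node other than the root keeps a \emph{log} of the swaps in its order that happened since its last reset, restricted to swaps at positions $i$ with $a - 4 \cdot 2^t \leq i \leq b + 4 \cdot 2^t$.
A swap enters at most $10$ logs at each height.
The \emph{down-tree} is defined in the same way.

\begin{invariant}
\label{inv:log}
At all times, the log of a node at height $t$ has at most $2^t$ entries.
\end{invariant}

\begin{lemma}[Drift of Ranges]
\label{lem:drift}
Assume Invariant~\ref{inv:log}.
Then
\begin{enumerate}
\item[(i)] the range of every node is nested in the range of its parent;
\item[(ii)] if $I$ and $I'$ are the $k$-th and $k'$-th nodes at the same height, with $k' \geq k + 9$, then $X_I^+ \subseteq X_{I'}^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a node at height $t$, let $c$ be one of $a - w_t$ and $b + w_t$, and let $X$ be the set that was the prefix of length $c$ at the last reset.
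We claim that in the current order,
\begin{equation}
  \label{eq:drift}
  X_{c - 2^t} \subseteq X \subseteq X_{c + 2^t}.
\end{equation}
This is trivial for the root.
Otherwise, a half that belongs to $X$ but not to $X_{c+2^t}$ has taken part in a swap at each of $c, c+1, \ldots, c+2^t$.
These $2^t + 1$ swaps would all be in the log, which is impossible.
The other inclusion is symmetric.

For (i), let $I$ have height $t$ and ends $a, b$, and let its parent, $P$, have ends $a' \leq a$ and $b' \geq b$.
Since $w_{t+1} - 2^{t+1} = w_t + 2^t$, we get
\[
  X_P^- \subseteq X_{a' - w_{t+1} + 2^{t+1}} \subseteq X_{a - w_t - 2^t} \subseteq X_I^-
\]
from \eqref{eq:drift}, and similarly $X_I^+ \subseteq X_P^+$.
For (ii), the left end of $I'$ is at least $b + 8 \cdot 2^t$, so \eqref{eq:drift} gives $X_I^+ \subseteq X_{b + 4 \cdot 2^t} \subseteq X_{I'}^-$.
\end{proof}

\subsection{Records and Strips.}
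\label{sec:4.3}

For every up-node $I$ and down-node $J$ with $W(I,J) \neq \emptyset$, we store a \emph{record}, $R(I,J)$, which consists of
\begin{description}
\item[{\sf R.1}] an \emph{item} for each atom in $W(I,J)$, labeled by one point of this atom;
\item[{\sf R.2}] the partitions $\pi_{I,J}(X_I^+, Y_J^-)$ and $\pi_{I,J}(X_I^-, Y_J^+)$, the partition $\pi_{I,J}(X_{I'}^-, Y_J^-)$ for each child $I'$ of $I$, and the partition $\pi_{I,J}(X_I^-, Y_{J'}^-)$ for each child $J'$ of $J$;
\item[{\sf R.3}] up to two pointers per item, called \emph{anchors}.
If $I$ has a parent, $P$, the \emph{up-anchor} is an item of $R(P,J)$ whose atom is contained in the atom of the given item.
If $J$ has a parent, $Q$, the \emph{down-anchor} is such an item of $R(I,Q)$.
\end{description}
The anchors exist by Lemmas~\ref{lem:nested} and \ref{lem:drift}.
The record is linked in both directions to $R(P,J)$ and $R(I,Q)$.
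A partition is an array of class numbers, so a join takes linear time, by a search in the bipartite graph of the classes.

\begin{invariant}
\label{inv:records}
The stored records are those of the frames with non-empty windows, and each satisfies {\sf R.1} to {\sf R.3} for the present ranges of the nodes.
\end{invariant}

The \emph{strip} of an up-node, $I$, is the set of its records, $R(I,J)$.
By Lemma~\ref{lem:nested}, the down-nodes that occur in a non-empty strip form a subtree that contains the root.
Node $I$ points to the record it forms with this root, so its strip can be traversed from the top down.

\begin{lemma}[Size of Strips]
\label{lem:strip}
Assuming Invariant~\ref{inv:log}, the strip of a node at height $t$ has $O(2^t \log n)$ items.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:drift}~(ii), the down-nodes at one height split into nine sequences that satisfy the hypothesis of Lemma~\ref{lem:size}.
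The strip thus has at most $(h+1) \cdot 9 \cdot 4 \cdot 7 \cdot 2^t$ items.
\end{proof}

\section{Algorithms}
\label{sec:5}

A single operation, which resets a node and recomputes its strip, serves for both construction and maintenance.
We describe it for an up-node.
Its correctness is proved in Appendix~\ref{sec:A}.

\subsection{Refreshing a Node.}
\label{sec:5.1}

\noindent \textbf{Sweeping a strip.}
Given an up-node, $P$, and a set $X$ that lies in $P$, the first subroutine computes $\sigma_J = \pi_{P,J}(X, Y_J^-)$ for every record in the strip of $P$.
At the root of the down-tree, we have $Y_J^- = \emptyset$, so we need the components of $X$ alone.
They are stars, since each midpoint has only one up-half.
The \emph{center} of a point $p$ is $p$ itself, unless $p$ is a midpoint whose up-half belongs to $X$, in which case it is the other end of this half.
\begin{tabbing}
m\=m\=m\=m\=\kill
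\> \texttt{function} $\textsc{Sweep}(P, X)$: \\
\> \> for the root $J$, get $\sigma_J$ by grouping the items of $R(P,J)$ by the centers of their labels; \\
\> \> \texttt{for} each other record $R(P,J')$, from the top down, \texttt{do} let $J$ be the parent of $J'$; \\
\> \> \> $\tau = \sigma_J \vee \pi_{P,J}(X_P^-, Y_{J'}^-)$; \\
\> \> \> get $\sigma_{J'}$ by giving each item of $R(P,J')$ the class of its down-anchor in $\tau$ \\
\> \> \texttt{endfor}.
\end{tabbing}
In every call, $X$ is one of the two sets of a node, so it was the prefix of some length $c$ at the last reset of this node.
A half enters or leaves the prefix of length $c$ exactly when it takes part in a swap at $c$.
After one scan of the log of the node, we can therefore test membership in $X$ in constant time.

\medskip \noindent \textbf{Replacing a strip.}
Let $I$ be an up-node with parent $P$.
Function $\textsc{Refresh}(I)$ resets $I$ and empties its log.
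It then calls $\textsc{Sweep}(P,X)$ for $X = X_I^-$, for $X = X_I^+$, and for $X = X_C^-$ for each child $C$ of $I$.
Next, it performs the following three steps for each record $R(P,J)$.

\smallskip \noindent \textsc{Step 1:} \textbf{Join.}
For each of the at most four sets $X$, the sweep has produced $\pi_{P,J}(X, Y_J^-)$.
Joining it with the partitions stored in $R(P,J)$, compute $\pi_{P,J}(X,Y)$ for $Y = Y_J^+$, and for $Y = Y_{J'}^-$ for each child $J'$ of $J$.

\smallskip \noindent \textsc{Step 2:} \textbf{Peel.}
Call the classes of $\pi_{P,J}(X_I^-, Y_J^-)$ \emph{candidates}.
They are grouped in one way by $\pi_{P,J}(X_I^+, Y_J^-)$ and in another by $\pi_{P,J}(X_I^-, Y_J^+)$.
Repeatedly delete a candidate that is the only remaining one in one of its two groups.
If any candidates survive, create a new record, $R(I,J)$, with one item for each.
The up-anchor of the item is any member of the candidate, and its label is the label of this member.

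\smallskip \noindent \textsc{Step 3:} \textbf{Copy.}
Fill in each partition $\pi_{I,J}(X,Y)$ required by {\sf R.2} by giving every new item the class of its up-anchor in $\pi_{P,J}(X,Y)$.
Furthermore, store $\pi_{P,J}(X_I^-, Y_J^-)$ in $R(P,J)$ as the partition for the child $I$.

\smallskip
Once all new records exist, a second pass over the strip of $P$ sets the anchors that point into them.

\smallskip \noindent \textsc{Step 4:} \textbf{Anchor.}
Two kinds of items need an anchor in the new $R(I,J)$.
For each such item, $v$, we define an item $\varphi(v)$ of $R(P,J)$ and a partition $\pi$:
\begin{enumerate}
\item[(a)] if $v$ belongs to $R(C,J)$ for a child $C$ of $I$, then $\varphi(v)$ is the up-anchor of its old up-anchor, and $\pi = \pi_{P,J}(X_C^-, Y_J^-)$;
\item[(b)] if $v$ belongs to the new $R(I,J')$ for a child $J'$ of $J$, then $\varphi(v)$ is the down-anchor of its up-anchor, and $\pi = \pi_{P,J}(X_I^-, Y_{J'}^-)$.
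\end{enumerate}
We anchor $v$ at any item of $R(I,J)$ whose up-anchor is equivalent to $\varphi(v)$ in $\pi$.
A table with one entry per class of $\pi$ finds these items in linear time.
Finally, we link the new records to their neighbors and discard the old strip of $I$.

\medskip \noindent \textbf{Summary.}
We record the effect and the cost of the operation.

\begin{lemma}[Time to Refresh]
\label{lem:refresh}
Let $I$ be a node at height $t$ other than the root.
Function $\textsc{Refresh}(I)$ preserves Invariants~\ref{inv:log} and \ref{inv:records}, and it takes $O(2^t \log n)$ time.
\end{lemma}
\begin{proof}
The invariants are verified in Lemma~\ref{lem:correct-refresh}.
Different items of a record have disjoint atoms and therefore different anchors.
It follows that $R(P,J')$, the old and new $R(I,J)$ and $R(I,J')$, and $R(C,J)$ each have at most as many items as $R(P,J)$.
Peeling takes linear time if we keep a counter for each group.
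The work for $R(P,J)$, including the sweeps, is thus linear in its size, and Lemma~\ref{lem:strip} bounds the total by $O(2^t \log n)$.
Scanning the logs of the children takes $O(2^t)$ time.
\end{proof}

\subsection{Construction.}
\label{sec:5.2}

We begin with the two roots.
The atoms of their frame are the individual vertices and midpoints, and the classes are the stars of $A$ and of $B$, so peeling gives their record in $O(n)$ time.
We then add the other nodes, parents before children, and call \textsc{Refresh} for each.
A node that has not been added yet is not counted as a child, and a node being added has no old strip.

\medskip \noindent \textbf{Extraction.}
A leaf with an empty log has range $(X_{i-1}, X_i)$ or $(Y_{j-1}, Y_j)$ in the current order, because $w_0 = 0$.
If all leaves have empty logs, then Lemma~\ref{lem:pairs} identifies the records formed by two leaves with the loop pairs.
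Whenever we create or discard such a record, we update two arrays that give the partner of each position.

\medskip \noindent \textbf{Summary.}
There are $O(n/2^t)$ nodes at height $t$, so Lemmas~\ref{lem:strip} and \ref{lem:refresh} give the following.

\begin{theorem}[Time to Construct]
\label{thm:construct}
For a multigraph with $n$ edges and two orders of its edges, the two trees, their records, and the loop pairs can be computed in $O(n \log^2 n)$ time.
The data structure occupies $O(n \log^2 n)$ space at all times.
\end{theorem}

\subsection{Local Maintenance.}
\label{sec:5.3}

We keep each order in an array, together with its inverse.
A swap in the up-order is processed as follows, and a swap in the down-order symmetrically.
\begin{tabbing}
m\=m\=m\=m\=\kill
\> \texttt{function} $\textsc{Swap}(i)$: \\
\> \> exchange the edges in positions $i$ and $i+1$; \\
\> \> append the swap to the log of each up-node that is responsible for position $i$; \\
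\> \> \texttt{for} each such node, $I$, with $t$ its height, \texttt{do} \\
\> \> \> \texttt{if} the log of $I$ has $2^t$ entries \texttt{then} $\textsc{Refresh}(I)$ \texttt{endif} \\
\> \> \texttt{endfor}.
\end{tabbing}

\medskip \noindent \textbf{Summary.}
The main result follows by charging each refresh to the entries of the log it empties.

\begin{theorem}[Time to Swap]
\label{thm:swap}
After the construction, any sequence of $k$ swaps in the two orders is processed online and deterministically in $O(k \log^2 n)$ time.
After each swap, the partner of any edge in either order can be looked up in constant time.
\end{theorem}
\begin{proof}
Between swaps, every log at height $t$ has fewer than $2^t$ entries.
A swap adds at most one entry to a log, so Invariant~\ref{inv:log} holds throughout.
Exchanging two edges does not alter the sets that form the ranges, so it preserves Invariant~\ref{inv:records}, and by Lemma~\ref{lem:refresh} so does each refresh.
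When the function returns, the logs of all leaves are empty, so the two arrays of partners are correct.

A refresh at height $t$ costs $O(2^t \log n)$ and removes $2^t$ log entries, which is $O(\log n)$ per entry.
The logs are initially empty, and each swap creates at most $10h$ entries.
\end{proof}

\subsection{Maintenance of Barcodes.}
\label{sec:5.4}

We return to zigzags.
Each switch causes at most one swap, so Theorem~\ref{thm:swap} maintains the loop pairs.
Proposition~\ref{prop:updown} gives the bar of a loop pair by comparing two positions, and Proposition~\ref{prop:other} maintains all other bars.

\begin{theorem}[Time to Switch]
\label{thm:switch}
The barcode of a graph zigzag of length $m$ can be maintained deterministically in $O(\log^2 m)$ amortized time per switch.
\end{theorem}

The duality used in \cite{DeHo21} carries this bound over to the plane.
Zigzags of complexes and their switches are defined as for graphs.

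\begin{corollary}[Planar Complexes]
\label{cor:planar}
Fix a triangulation of the $2$-sphere with $O(m)$ simplices, and consider a zigzag of length $m$ of subcomplexes that all omit a fixed triangle.
Its barcodes in dimensions $0$ and $1$ can be maintained in $O(\log^2 m)$ amortized time per switch.
\end{corollary}
\begin{proof}
The barcode in dimension $0$ is that of the $1$-skeleta.
For a subcomplex $K$, let $K^*$ be the graph with a vertex for each triangle not in $K$ and an edge for each edge not in $K$.
Its components are those of the complement of $K$.
By Alexander duality, which is natural with respect to inclusions, the reduced zeroth homology of $K^*$ is the first cohomology of $K$.
Dualizing a sequence of vector spaces preserves its bars, and the fixed triangle splits a constant summand off the zeroth homology of $K^*$.
The barcode in dimension $1$ is therefore the barcode in dimension $0$ of the graphs $K^*$, with one bar of full length removed.

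To obtain a graph zigzag, we add $O(m)$ steps that build the dual graph at the beginning and remove it at the end, and we clip the bars to the original steps.
For both the $1$-skeleta and the dual graphs, we skip the steps that do not change the graph.
A switch then causes at most one switch in each of the two graph zigzags, and Theorem~\ref{thm:switch} applies.
\end{proof}

\section{Discussion}
\label{sec:6}

We have shown that all bars of a graph zigzag, including those that represent loops, can be followed through switches in polylogarithmic amortized time.
The proof rests on a balance between two facts: a range of width $s$ meets the other order in windows of total size $O(s \log n)$, and it takes $\Omega(s)$ swaps to wear out its margin.
Theorem~\ref{thm:swap} also applies to graphs filtered by two parameters, for which static algorithms are given in \cite{MoSc25}.
By the proof of Lemma~\ref{lem:ranks}, the loop pairs are the grades of the generators of the first homology module, so these grades can be maintained while the grades of the edges move.

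\smallskip
Our bound is amortized, and a single swap may trigger a refresh near the root.
Can the same bound be achieved in the worst case, or with linear space?
Is $O(\log m)$ time possible, as it is for the other three types of bars?
Finally, we keep the set of steps fixed and do not treat the expansions and contractions of \cite{DeHo21b}, which change the length of the zigzag.
It would be interesting to know their cost for graphs.

\appendix

\section{Correctness of Refreshing}
\label{sec:A}

We use the following observation repeatedly.
If an atom is connected in $X \cup Y$, then it lies in the same component of $X \cup Y$ as every atom it contains.
We identify items with their atoms.

\begin{lemma}[Correctness of \textsc{Sweep}]
\label{lem:correct-sweep}
Suppose the down-tree satisfies Invariant~\ref{inv:log}, and the records in the strip of $P$ have correct items, labels, down-anchors, and partitions for the children of their down-nodes.
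If $X$ lies in $P$, then $\textsc{Sweep}(P,X)$ computes $\sigma_J = \pi_{P,J}(X, Y_J^-)$ for every record $R(P,J)$.
\end{lemma}
\begin{proof}
We use induction on the depth of $J$.
At the root, each atom is connected in $X_P^- \subseteq X$, so it lies in the component of $X$ that contains its label.
Two points belong to the same component of $X$ iff they have the same center, so $\sigma_J$ is correct.

Let $J'$ be a child of $J$.
The set $Y_{J'}^-$ lies in $J$ by Lemma~\ref{lem:drift}~(i), so Lemma~\ref{lem:join} gives $\tau = \pi_{P,J}(X, Y_{J'}^-)$.
An atom of $(P,J')$ is connected in $X_P^- \cup Y_{J'}^-$ and hence in $X \cup Y_{J'}^-$.
It therefore lies in the same component of $X \cup Y_{J'}^-$ as its down-anchor, so $\sigma_{J'}$ is correct.
\end{proof}

\begin{lemma}[Correctness of \textsc{Refresh}]
\label{lem:correct-refresh}
If Invariants~\ref{inv:log} and \ref{inv:records} hold before $\textsc{Refresh}(I)$, then they hold afterwards.
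\end{lemma}
\begin{proof}
Resetting $I$ and emptying its log preserves Invariant~\ref{inv:log}.
By Lemma~\ref{lem:drift}~(i), the new range of $I$ is nested in that of its parent, $P$, and the range of each child, $C$, is nested in the new range of $I$.
Only three parts of the data structure depend on the range of $I$: the strip of $I$, the partitions for the child $I$ in the strip of $P$, and the up-anchors in the strips of the children.
The sweeps use none of them, and all the sets $X$ lie in $P$.
The sweeps are thus correct by Lemma~\ref{lem:correct-sweep}, and Step~1 is correct by Lemma~\ref{lem:join}.

\smallskip
Consider Step~2.
By Lemma~\ref{lem:nested}, if $W(P,J)$ is empty, then so are $W(I,J)$ and $W(C,J)$, so no frame is overlooked.
Otherwise, the candidates correspond to those atoms of $(I,J)$ that contain an atom in $W(P,J)$.
By Lemma~\ref{lem:nested} again, they include all of $W(I,J)$.
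The two groupings of the candidates are those by the up-classes and by the down-classes of $(I,J)$.
Peeling never deletes a member of a closed set of candidates, and the set that survives is closed.
Hence, the survivors are exactly $W(I,J)$.
Each contains its up-anchor and therefore its label.
This establishes {\sf R.1} and the up-anchors of the new records.

\smallskip
In Step~3, each required pair $(X,Y)$ satisfies $X_I^- \subseteq X$ and $Y_J^- \subseteq Y$.
An atom of $(I,J)$ is thus connected in $X \cup Y$ and lies in the same component as its up-anchor.
This establishes {\sf R.2} for the new records, and the step also restores {\sf R.2} in the strip of $P$.

\smallskip
In Step~4, write $\pi = \pi_{P,J}(X,Y)$.
In both cases, $v$ is a component of $X \cup Y$.
It contains $\varphi(v)$, because $\varphi(v)$ is reached from $v$ by following two anchors; in case~(a), the first of them was correct for the old range of $I$, and $v$ has not changed.
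The class of $\varphi(v)$ in $\pi$ therefore consists of the atoms in $W(P,J)$ that are contained in $v$.
An atom $u \in W(I,J)$ is connected in $X \cup Y$, so it is contained in $v$ iff its up-anchor is.
Such an atom $u$ exists by Lemma~\ref{lem:nested}, applied to $C$ nested in $I$ in case~(a), and to $J'$ nested in $J$ in case~(b).
Step~4 thus finds a valid anchor for every $v$, which establishes the rest of {\sf R.3}.
\end{proof}

\end{document}
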